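\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\ii}{\mathbf i}
\newcommand{\al}{\alpha}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\widetilde{\mathcal B}}
\newcommand{\cT}{\mathcal T}
\newcommand{\GG}{\mathsf G}
\newcommand{\Gh}{\widehat{\mathsf G}}
\newcommand{\HH}{\mathsf H}
\newcommand{\mA}{\mathsf A}
\newcommand{\mB}{\mathsf B}
\newcommand{\mD}{\mathsf D}
\newcommand{\mE}{\mathsf E}
\newcommand{\mF}{\mathsf F}
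\newcommand{\mQ}{\mathsf Q}
\newcommand{\mU}{\mathsf U}
\newcommand{\fg}{\mathsf g}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Short proofs for stochastic higher spin vertex models on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, self-contained proofs of the main results of Corwin and Petrov on stochastic higher spin vertex models: the nested contour integral and Fredholm determinant formulas for step initial data, the Markov dualities, and the explicit fused weights. The moment formula follows from one linear and one quadratic relation, the second of which says only that a particle jumps by zero or one. All three dualities follow from the symmetry of $1-\theta(1-u)(1-v)$ in $u$ and $v$. Fusion and the ${}_4\phi_3$ formula follow from one $q$-commutation relation. We use no Bethe eigenfunctions, Plancherel theory, Yang--Baxter equation or hypergeometric transformations.
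\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An exact formula for an interacting particle system is usually reached in two stages:
\begin{enumerate}
\item Find observables whose expectations obey a closed system of equations.
\item Solve that system in a form suited to asymptotic analysis.
\end{enumerate}
Corwin and Petrov \cite{CP16} carried out both stages for a four-parameter family of vertex models which lies above ASEP, $q$-TASEP and the stochastic six-vertex model. Their work culminates in a nested contour integral for the joint $q$-moments of an exclusion process, and in the Fredholm determinants which it implies \cite[Theorems 4.1 and 4.2]{CP16}.\footnote{Numbering follows the arXiv version of \cite{CP16} which incorporates the 2019 erratum.} On the way they prove Markov dualities \cite[Theorems 2.20 and 2.21]{CP16} and compute the fused vertex weights \cite[Theorem 3.15]{CP16}. Their proofs rely on the eigenrelations of \cite{Bor17}, the Plancherel theory of \cite{BCPS15}, inversion of $q$-Hahn operators, and the difference equation for $q$-Racah polynomials.

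In this paper we prove all five theorems directly from the four basic vertex weights. The moment formula appears below as Theorem \ref{thm:mom}. Its proof is a single induction which uses neither duality nor fusion.

Several other proofs of moment formulas of this kind are known, often in greater generality. Borodin and Petrov \cite{BP18} use Cauchy identities and orthogonality for symmetric rational functions, and Orr and Petrov \cite{OP17} use $q$-Whittaker difference operators. Closest to ours is the proof of Bufetov and Korotkikh \cite{BK22}, from which we take the plan of letting the observation points recede through the lattice. They extend the four point relation of Borodin and Gorin \cite{BG19} to a local relation for arbitrarily many observables at one point, find a matching identity for integrals by means of the Hecke algebra, and reach higher spin by fusion. The methods of \cite{BCS14,BC15,Cor15} likewise have to compute what happens to a cluster of arbitrary size. Our observation is that no such computation is needed. If $X$ and $X'$ are the values of $q^{x_n+n}$ before and after a step, then
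\[
(X'-X)(X'-qX)=0 .
\]
This identity breaks up clusters, and on the side of the integrals it is exactly the two-body boundary condition of the Bethe ansatz. The ordinary four point relation does the rest.

Dualities for vertex models have also been obtained from quantum group symmetry \cite{Kua18} and, for the six-vertex model, by induction on the number of particles \cite{Lin19}. We compare the two processes site by site. This was done for the parallel update $q$-Hahn process in \cite{Cor15}, using a summation identity reproved in \cite{Bar14}. Here one extra factor absorbs the sequential update, and the identity needed at a site concerns a single Bernoulli variable. The three dualities of \cite{CP16} become one statement, and the hypothesis that the initial data be ``well-adapted'' disappears.

Fusion goes back to work on $R$-matrices such as \cite{KR87}, and its formulation through $q$-exchangeable words is that of \cite{CP16}. The ${}_4\phi_3$ formula originates in \cite{Man14}, and a factorization of the $R$-matrix into two $q$-Hahn type pieces was found in \cite{BM16}. We obtain such a factorization by cutting a column in two, and find that it agrees with the series of \cite{CP16} term by term. The commutation relation we use is the one behind the matrix ansatz \cite{DEHP93}; see \cite{Yan23} for fused versions of that ansatz.

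\subsection{Outline}
Section \ref{sec:one} defines the $J=1$ processes and proves their dualities. Section \ref{sec:fus} treats general $J$ and computes the fused weights. Section \ref{sec:mom} proves the moment and Laplace transform formulas. It depends only on the definitions in Section \ref{sec:def} and on Definition \ref{def:J}. Section \ref{sec:gen} comments on other choices of parameters. We do not revisit the Bethe ansatz diagonalization, which we never use, or the degenerations studied in \cite[Section 5]{CP16}.

\section{The $J=1$ model}\label{sec:one}

\subsection{Definitions}\label{sec:def}

Fix $q\in(0,1)$, $\nu\in[0,1)$ and $\al>0$.\footnote{The values $q=0$ and $\al=0$ are also allowed in \cite{CP16}. The statements which remain meaningful there follow by continuity.} Our conventions are $q^\infty=0$, $0\cdot\infty=0$ and $0^0=1$. We write $(a)_\infty=\prod_{r\ge0}(1-aq^r)$ and $(a)_n=(a)_\infty/(aq^n)_\infty$ for $n\in\Z$. The Gaussian coefficient $\qb nd=(q)_n/\big((q)_d(q)_{n-d}\big)$ is zero unless $0\le d\le n$.

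\begin{definition}[Vertex weights]
A vertex receives $m\in\Z_{\ge0}\cup\{\infty\}$ particles from below and $j\in\{0,1\}$ from the left. It sends $m+j-j'$ particles up and $j'\in\{0,1\}$ to the right, with probabilities
\begin{align*}
L_\al(m,0;m,0)&=\frac{1+\al q^m}{1+\al},& L_\al(m,0;m-1,1)&=\frac{\al(1-q^m)}{1+\al},\\
L_\al(m,1;m+1,0)&=\frac{1-\nu q^m}{1+\al},& L_\al(m,1;m,1)&=\frac{\al+\nu q^m}{1+\al}.
\end{align*}
Equivalently,
\begin{equation}\label{eq:bern}
\mathbb P(j'=1)=\theta\,(1-q^m\rho^{\,j}),\qquad\text{where}\quad \theta=\frac{\al}{1+\al},\quad \rho=-\frac\nu\al .
\end{equation}
\end{definition}

\begin{definition}[Zero range and exclusion processes]\label{def:proc}
Let $\mathbb G$ be the set of sequences $\vec g\in(\Z_{\ge0}\cup\{\infty\})^{\Z}$ which vanish far enough to the left. Let $\mathbb Y$ be the set of such sequences which vanish far enough to the right, and let $\mathbb Y^k\subset \mathbb Y$ consist of those with sum $k$.

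In one step $\vec g\to\vec g\,'$ of the \emph{zero range process}, $a_i$ particles pass from site $i$ to $i+1$. We set $a_i=0$ to the left of all particles, and sample $(g_i',a_i)$ from $L_\al(g_i,a_{i-1};\cdot,\cdot)$ in increasing order of $i$. In one step $\vec y\to\vec y\,'$ of the \emph{reversed process} on $\mathbb Y$, $b_i$ particles pass from $i$ to $i-1$. Here $(y_i',b_i)$ is sampled from $L_\al(y_i,b_{i+1};\cdot,\cdot)$ in decreasing order of $i$.

The \emph{exclusion process} lives on integer sequences $\vec x=(x_1>x_2>\cdots)$. Form the gaps $g_1=\infty$ and $g_i=x_{i-1}-x_i-1$ for $i\ge2$, and put $g_i=0$ for $i\le0$. Sample the $a_i$ as above and set $x_i'=x_i+a_i$.

The three transition operators are denoted by $\cB_\al$, $\cR_\al$ and $\cT_\al$.
\end{definition}

\subsection{Duality}

Put $X_i=q^{x_i+i}$ for $i\ge1$ and $X_i=0$ for $i\le 0$. The duality functionals are
\[
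\HH(\vec x,\vec y)=\prod_iX_i^{y_i},\qquad
\GG(\vec g,\vec y)=q^{\sum_{i>j}g_iy_j},\qquad
\Gh(\vec g,\vec y)=q^{-\sum_{i\le j}g_iy_j}.
\]

\begin{theorem}\label{thm:dual}
We have
\[
\cT_\al\HH=\HH\,\cR_\al^{T},\qquad \cB_\al\GG=\GG\,\cR_\al^{T},\qquad \cB_\al\Gh=\Gh\,\cR_\al^{T}.
\]
The first identity holds for all $\vec x$ and all $\vec y\in\mathbb Y^k$. The other two hold for all $\vec g\in\mathbb G$ and $\vec y\in\mathbb Y$, the last one with values in $[0,\infty]$.
\end{theorem}

All three are forms of the following identity.

\begin{lemma}\label{lem:dual}
For all $\vec g\in\mathbb G$ and $\vec y\in\mathbb Y$ we have $\EE\prod_iq^{a_iy_i}=\EE\prod_iq^{b_ig_i}$.
\end{lemma}

\begin{proof}
Only finitely many factors can differ from $1$. Run the two updates independently and set
\[
\Phi_m=\EE\Big[\rho^{\,a_mb_{m+1}}\prod_{i\le m}q^{a_iy_i}\prod_{i>m}q^{b_ig_i}\Big].
\]
This is the left-hand side for $m\gg0$ and the right-hand side for $m\ll0$. With
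\[
u=q^{g_m}\rho^{\,a_{m-1}},\qquad v=q^{y_m}\rho^{\,b_{m+1}},\qquad W=\prod_{i<m}q^{a_iy_i}\prod_{i>m}q^{b_ig_i},
\]
we have $\Phi_m=\EE[Wv^{a_m}]$ and $\Phi_{m-1}=\EE[Wu^{b_m}]$. Condition on $(a_i)_{i<m}$ and $(b_i)_{i>m}$, which determine $u,v,W$. By \eqref{eq:bern}, $a_m$ and $b_m$ are then Bernoulli with means $\theta(1-u)$ and $\theta(1-v)$. So $v^{a_m}$ and $u^{b_m}$ both have conditional mean $1-\theta(1-u)(1-v)$, and $\Phi_m=\Phi_{m-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dual}]
It suffices to see that updating the first argument of a functional multiplies it by $\prod_iq^{a_iy_i}$, and that updating the second multiplies it by $\prod_iq^{b_ig_i}$.

For $\HH$, the first claim is the relation $X_i'=q^{a_i}X_i$. The second holds because $X_{i-1}=q^{g_i}X_i$ for $i\ge1$, and because $\HH$ vanishes once a particle of $\vec y$ lies in $\Z_{\le0}$.

For $\GG$ and $\Gh$, conservation of particles gives, almost surely,
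\[
\sum_{i>j}g_i'=\sum_{i>j}g_i+a_j,\qquad \sum_{i\le j}g_i'=\sum_{i\le j}g_i-a_j ,
\]
together with the mirror images for $\vec y$. (No particle escapes from a finite configuration to infinity, since $L_\al(0,1;0,1)<1$.) This proves both claims unless $\Gh(\vec g,\vec y)=\infty$. In that case both sides of the duality are infinite, since with positive probability nothing moves at the finitely many relevant sites.
\end{proof}

\section{Fusion and duality for general $J$}\label{sec:fus}

\begin{definition}\label{def:J}
For $J\in\Z_{\ge1}$ put $\beta=q^J\al$ and $\cT^{(J)}=\cT_\al\cT_{q\al}\cdots\cT_{q^{J-1}\al}$. Define $\cB^{(J)}$ and $\cR^{(J)}$ in the same way. The \emph{$J$ higher spin exclusion process} is the chain with transition operator $\cT^{(J)}$.
\end{definition}

\subsection{Fusion}

Consider a column of $J$ vertices, labeled $r=0,\dots,J-1$, in which vertex $r$ has parameter $q^r\al$. We say that the column is in \emph{direct order} if the labels increase from bottom to top, and in \emph{reversed order} if they decrease. Its horizontal inputs and outputs are words $w\in\{0,1\}^J$, indexed by the labels. Let $\Lambda_j$ be the probability measure on words with $j$ ones which is proportional to $q^{\sum_r rw_r}$. A measure on words is \emph{$q$-exchangeable} if changing $(w_r,w_{r+1})$ from $(1,0)$ to $(0,1)$ multiplies the mass by $q$. The $q$-exchangeable probability measures are exactly the mixtures of the $\Lambda_j$.

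\begin{definition}[Fused weights]
Feed a column in direct order with $m$ particles from below and a $\Lambda_j$-distributed word from the left. Let $L^{(J)}_\al(m,j;m+j-j',j')$ be the probability that the output word has $j'$ ones.
\end{definition}

\begin{proposition}\label{prop:fus}
Fix $m$ and $j$.
\begin{enumerate}
\item In direct order, if the input word has law $\Lambda_j$, then the output word is $q$-exchangeable.
\item In reversed order, for any fixed input word with $j$ ones, the output word has $j'$ ones with probability $L^{(J)}_\al(m,j;m+j-j',j')$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $m<\infty$, as the remaining case is a limit. Define matrices indexed by $\Z_{\ge0}$ through their nonzero entries $\mQ(m,m)=q^m$, $\mU(m,m+1)=1-\nu q^m$ and $\mD(m,m-1)=1-q^m$. Up to the factor $1/(1+c)$, a vertex with parameter $c$ acts on the vertical occupation number by
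\[
1+c\mQ,\qquad c\mD,\qquad \mU,\qquad c+\nu\mQ
\]
when its horizontal (input, output) is $(0,0)$, $(0,1)$, $(1,0)$, $(1,1)$, respectively. Matrices are multiplied from left to right as we go up the column. Since $\mU\mQ=q\mQ\mU$, $\mQ\mD=q\mD\mQ$ and $\mU\mD-q\mD\mU=(1-q)(1-\nu\mQ^2)$, we have
\begin{equation}\label{eq:osc}
(\mU+\xi\mQ)(\mD+\eta\mQ)-q(\mD+\eta\mQ)(\mU+\xi\mQ)=1-q\qquad\text{whenever }\xi\eta=\nu .
\end{equation}

(1) Sum over all input words with weights $\prod_r(uq^r)^{w_r}$. Up to normalization, the input $\Lambda_j$ is recovered by taking the coefficient of $u^j$. Vertex $r$ now contributes $1+q^r\mE$ if its output is $0$, and $q^r(\mF+u\al q^r)$ if its output is $1$, where
\[
\mE=u\mU+\al\mQ,\qquad \mF=\al\mD+u\nu\mQ .
\]
By \eqref{eq:osc}, $\mE\mF-q\mF\mE=(1-q)u\al$. This is equivalent to
\[
(1+q^r\mE)\cdot q^{r+1}(\mF+u\al q^{r+1})=q\cdot q^r(\mF+u\al q^r)\cdot(1+q^{r+1}\mE),
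\]
which is $q$-exchangeability of the output.

(2) Sum over the outputs as well. Vertex $r$ contributes $1+q^r(\mE+\mF)+u\al q^{2r}$, and these matrices commute with each other. So under the input $\Lambda_j$ the occupation number at the top has the same law in both orders. That number determines $j'$.

It remains to see that, in reversed order, this law is the same for all input words with $j$ ones. Put $\mA=\mD+\mQ$ and $\mB=\mU+\nu\mQ$. Summed over its output, a vertex with parameter $c$ acts by $1+c\mA$ if its input is $0$, and by $c+\mB$ if its input is $1$. By \eqref{eq:osc}, $\mB\mA-q\mA\mB=1-q$, whence
\[
(1+qc\mA)(c+\mB)=(qc+\mB)(1+c\mA).
\]
Thus the inputs of two adjacent vertices may be swapped.
\end{proof}

\begin{corollary}\label{cor:fus}
The operators $\cB^{(J)}$, $\cR^{(J)}$ and $\cT^{(J)}$ are given by the updates of Definition \ref{def:proc} with $L_\al$ replaced by $L^{(J)}_\al$. They satisfy the three dualities of Theorem \ref{thm:dual}.
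\end{corollary}

\begin{proof}
Sample the $J$ steps one column at a time, and record the total number of particles crossing each bond. These totals determine the new state. By Proposition \ref{prop:fus}(1) and induction, given the totals so far, the current word has law $\Lambda_j$, where $j$ is the current total. So the next total is sampled from $L^{(J)}_\al$. By Proposition \ref{prop:fus}(2), the same is true if the $J$ steps are taken in the opposite order. In particular $\cR^{(J)}=\cR_{q^{J-1}\al}\cdots\cR_\al$. Applying Theorem \ref{thm:dual} $J$ times now gives
\[
\cB^{(J)}\GG=\GG\,(\cR_{q^{J-1}\al}\cdots\cR_\al)^T=\GG\,(\cR^{(J)})^T,
\]
and likewise for $\Gh$ and $\HH$.
\end{proof}

\subsection{Explicit form of the fused weights}

\begin{theorem}\label{thm:racah}
Let $i_1,i_2\in\Z_{\ge0}$ and $0\le j_1,j_2\le J$ satisfy $i_1+j_1=i_2+j_2$. Then\footnote{The sum is the regularized series ${}_4\bar\phi_3$ of \cite[Theorem 3.15]{CP16}. The power of $q$ displayed there reduces to ours because $i_1+j_1=i_2+j_2$. At $\nu=0$ the formula is read as a limit.}
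\begin{multline}\label{eq:racah}
L^{(J)}_\al(i_1,j_1;i_2,j_2)=
\frac{q^{\binom{i_1}2+i_1j_1}\,\al^{i_1}\nu^{j_2-i_1}(-\al/\nu)_{j_2-i_1}}{(q)_{i_2}(-\al)_{i_1+j_1}(q^{J+1-j_1})_{j_1-j_2}}
\sum_{k=0}^{i_2}q^k\frac{(q^{-i_2})_k(q^{-i_1})_k(-\beta)_k(-q\nu/\al)_k}{(q)_k}\\
\times(\nu q^k)_{i_2-k}\,(q^{1+j_2-i_1+k})_{i_2-k}\,(q^{J+1-i_1-j_1+k})_{i_2-k}.
\end{multline}
\end{theorem}

\begin{proof}
Use Proposition \ref{prop:fus}(2), with input $0$ at the lower $J-j_1$ vertices and input $1$ at the upper $j_1$ vertices. Let $k$ be the occupation number between the two blocks. The lower block then emits $d=i_1-k$ particles and the upper block emits $l=j_2-d$. We show that the $k$-th term of \eqref{eq:racah} is the probability of this event.

The blocks act by $\prod_{r=j_1}^{J-1}(1+q^r\al\mA)$ and $\prod_{r=0}^{j_1-1}(q^r\al+\mB)$. The factors within a block commute, so each block may be evaluated in direct order. Its output is then $q$-exchangeable by Proposition \ref{prop:fus}(1). Over words of length $n$ with $d$ ones we have $\sum_wq^{\sum_rrw_r}=q^{\binom d2}\qb nd$. So the weight of a block is a Gaussian coefficient times the weight of the output word which has all its ones at the bottom. The probability of our event is therefore
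\begin{equation}\label{eq:blocks}
\frac1{(-\al)_J}\cdot
\qb{J-j_1}{d}(\al q^{j_1})^dq^{\binom d2}\frac{(q)_{i_1}}{(q)_k}(-\al q^{i_1+j_1})_{J-j_1-d}
\cdot\qb{j_1}{l}(\nu q^k)_{i_2-k}\prod_{r=0}^{l-1}(\al q^r+\nu q^k).
\end{equation}
To compare this with \eqref{eq:racah}, substitute
\begin{align*}
(q^{-i})_k&=(-1)^kq^{\binom k2-ik}(q)_i/(q)_{i-k}\qquad(i=i_1,i_2),\\
(q^{1+j_2-i_1+k})_{i_2-k}&=(q)_{i_2-k}\qb{j_1}{l},\\
(q^{J+1-i_1-j_1+k})_{i_2-k}/(q^{J+1-j_1})_{j_1-j_2}&=(q)_d\qb{J-j_1}{d},\\
(-\beta)_k/(-\al)_{i_1+j_1}&=(-\al q^{i_1+j_1})_{J-j_1-d}/(-\al)_J,\\
\nu^{j_2-i_1}(-\al/\nu)_{j_2-i_1}(-q\nu/\al)_k&=\al^{-k}q^{\binom{k+1}2-kl}\prod_{r=0}^{l-1}(\al q^r+\nu q^k).
\end{align*}
Each of these only regroups factors. The first three show that the $k$-th term vanishes unless $0\le d\le J-j_1$ and $l\ge0$. Since $i_2+l=j_1+k$, the exponents of $q$ add up to
\[
\tbinom{i_1}2+i_1j_1+k+2\tbinom k2-(i_1+i_2)k+\tbinom{k+1}2-kl=\tbinom d2+j_1d .
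\]
Hence the $k$-th term is \eqref{eq:blocks}.
\end{proof}

\section{Moments and the $e_q$-Laplace transform}\label{sec:mom}

Closed contours are positively oriented. We write $\bar dz=dz/(2\pi\ii)$, and Fredholm determinants are taken with respect to this measure.

\subsection{Moments}

\begin{theorem}\label{thm:mom}
Let $\vec x(\cdot)$ be the $J$ higher spin exclusion process started from $x_i(0)=-i$. For all $n_1\ge\dots\ge n_k\ge1$ and $t\in\Z_{\ge0}$,
\begin{multline*}
\EE\prod_{j=1}^kq^{x_{n_j}(t)+n_j}=(-1)^kq^{\binom k2}\oint_{\gamma_1}\!\!\cdots\oint_{\gamma_k}\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}\\
\times\prod_{j=1}^k\Big(\frac{1-\nu z_j}{1-z_j}\Big)^{n_j}\Big(\frac{1+\beta z_j}{1+\al z_j}\Big)^t\frac{\bar dz_j}{z_j(1-\nu z_j)} .
\end{multline*}
The simple closed contours all enclose $1$, the contour $\gamma_A$ encloses $q\gamma_B$ for $A<B$, and none of them encloses $0$, $1/\nu$ or $-1/\al$.\footnote{The last exclusion is implicit in \cite{CP16}.}
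\end{theorem}

If we integrate in the order $z_k,\dots,z_1$, then the $z_j$ integral is the sum of the residues at $1,q,\dots,q^{k-j}$. So the choice of contours is immaterial. We take $\gamma_j$ to be the circle with diameter $[c_j,d_j]$, where $0<c_j<qc_{j+1}$ and $c_k<1<d_k<\dots<d_1<1/\nu$. Then $\gamma_A$ encloses both $\gamma_B$ and $q\gamma_B$ for $A<B$.

The induction needs the freedom to observe different particles at different times. Consider the $J=1$ exclusion process from the same initial data, with a parameter $\al_s>0$ in the step from time $s-1$ to time $s$. Put $X_n(t)=q^{x_n(t)+n}$ for $n\ge1$ and $X_0(t)=0$. Put
\[
f_{n,t}(z)=\frac1{1-\nu z}\Big(\frac{1-\nu z}{1-z}\Big)^n\prod_{s=1}^t\frac{1+q\al_sz}{1+\al_sz}.
\]

\begin{proposition}\label{prop:mom}
If $n_1\ge\dots\ge n_k\ge0$ and $0\le t_1\le\dots\le t_k$, then
\begin{equation}\label{eq:mom}
\EE\prod_{j=1}^kX_{n_j}(t_j)=(-1)^kq^{\binom k2}\oint_{\gamma_1}\!\!\cdots\oint_{\gamma_k}\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}\prod_{j=1}^kf_{n_j,t_j}(z_j)\frac{\bar dz_j}{z_j}.
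\end{equation}
\end{proposition}

Theorem \ref{thm:mom} is the case in which $\al_s$ runs periodically through $\al,q\al,\dots,q^{J-1}\al$ and every $t_j$ equals $Jt$, since the product over $s$ then telescopes.

\begin{proof}
We induct on $\sum_j(n_j+t_j)$. The two boundary cases are checked as in \cite{BCS14,BC15}. If $n_k=0$, then the integrand has no pole inside $\gamma_k$, and both sides vanish. If $n_k\ge1$ and $t_k=0$, then the left-hand side is $1$. On the right, the integrand is $O(z_1^{-2})$ at infinity and its only pole outside $\gamma_1$ is $z_1=0$. So the $z_1$ integral contributes $-q^{-(k-1)}$, which leaves the same expression in $k-1$ variables. Repeating this gives $1$.

Now let $n_k\ge1$ and $t:=t_k\ge1$. Let $i$ be the first index with $t_i=t$. Write $n=n_i$, $\al=\al_t$ and $r(z)=(1+q\al z)/(1+\al z)$. In each of the two cases below we find a recursion satisfied by both sides of \eqref{eq:mom}. It involves only lists of points $(n_j,t_j)$ which are still ordered and have a smaller sum, so the induction closes.

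\smallskip\noindent\emph{Case 1: $i<k$ and $n_{i+1}=n$.} Particle $n$ jumps by $0$ or $1$, so
\[
X_n(t)\,X_n(t)=(1+q)\,X_n(t-1)\,X_n(t)-q\,X_n(t-1)\,X_n(t-1).
\]
Apply this to the factors $i$ and $i+1$, in the order written. The new lists are ordered because $t_j<t$ for $j<i$. For the integrals, the difference between the two sides of this recursion is an integral in which the factors $i$ and $i+1$ are replaced by $f_{n,t-1}(z_i)f_{n,t-1}(z_{i+1})$ times
\[
r(z_i)r(z_{i+1})-(1+q)r(z_{i+1})+q=\frac{(q-1)\al\,(z_i-qz_{i+1})}{(1+\al z_i)(1+\al z_{i+1})}.
\]
This cancels the pole at $z_i=qz_{i+1}$, so $\gamma_i$ can be shrunk to $\gamma_{i+1}$. The integrand is then antisymmetric in $z_i$ and $z_{i+1}$, and the integral vanishes.

\smallskip\noindent\emph{Case 2: $i=k$ or $n_{i+1}<n$.} Every other factor has $t_j<t$, or has $t_j=t$ and $n_j<n$. So it is known just before particle $n$ is updated in step $t$. Condition on the history $\mathcal F$ up to that moment. The gap $m$ of particle $n$ satisfies $q^m=X_{n-1}(t-1)/X_n(t-1)$. Checking separately the cases in which particle $n-1$ has and has not jumped, we get the four point relation
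\[
(1+\al)\,\EE[X_n(t)\mid\mathcal F]=(1+q\al)X_n(t-1)+(\al+\nu)X_{n-1}(t)-(q\al+\nu)X_{n-1}(t-1).
\]
Apply this to the factor $i$. The new lists are ordered because $t_j<t$ for $j<i$ and $n_j<n$ for $j>i$. The functions $f_{n,t}$ satisfy the same relation, since
\[
(1+\al)\frac{1-\nu z}{1-z}\,r(z)=(1+q\al)\frac{1-\nu z}{1-z}+(\al+\nu)\,r(z)-(q\al+\nu).\qedhere
\]
\end{proof}

\subsection{Fredholm determinants}

In \cite{CP16} the next theorem is deduced from the moments by the general results of \cite{BC14,BCS14}. We include a derivation to keep the paper self-contained. Its first half follows \cite{BC14}. Its second half replaces the expansion of nested contours over partitions by an operator splitting in the manner of \cite{TW09}.

\begin{theorem}\label{thm:fred}
In the setting of Theorem \ref{thm:mom}, fix $n\ge1$ and $t\ge0$, and let
\[
X=q^{x_n(t)+n},\qquad
\fg(w)=\frac1{(\nu w)_\infty}\bigg(\frac{(\nu w)_\infty}{(w)_\infty}\bigg)^n\bigg(\frac{(-\beta w)_\infty}{(-\al w)_\infty}\bigg)^t .
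\]
Then for all $\zeta\in\C\setminus\R_+$,
\[
\EE\,\frac1{(\zeta X)_\infty}=\frac{\det(I+\zeta\tilde K)_{L^2(C)}}{(\zeta)_\infty}=\det(I+K_\zeta)_{L^2(C_1)},
\]
where
\[
\tilde K(w,w')=\frac{\fg(w)/\fg(qw)}{qw'-w},\qquad
K_\zeta(w,w')=\int_{\frac12-\ii\infty}^{\frac12+\ii\infty}\frac{\pi(-\zeta)^s}{\sin(-\pi s)}\,\frac{\fg(w)}{\fg(q^sw)}\,\frac{\bar ds}{q^sw-w'} .
\]
Here $C$ is a circle enclosing $0$ and $1$ but not $1/\nu$ or $-1/\al$, and $C_1$ is a small circle about $1$.\footnote{Any radius $\epsilon$ with $q^{1/2}(1+\epsilon)<1-\epsilon$ will do. This keeps $q^sw-w'$ away from zero.}
\end{theorem}

\begin{proof}
All three expressions are analytic in $\zeta\in\C\setminus\R_+$, so we may take $|\zeta|$ small. The function
\[
f(w)=\frac{\fg(w)}{\fg(qw)}=\frac{(1-\nu w)^{n-1}}{(1-w)^n}\Big(\frac{1+\beta w}{1+\al w}\Big)^t
\]
satisfies $f(0)=1$, and its only pole inside $C$ is at $1$.

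\smallskip\noindent\emph{The first equality.} Choose the nested contours of Theorem \ref{thm:mom} inside $C$. Put
\[
N_{j,l}=(-1)^lq^{\binom{j+l}2}\oint\cdots\oint\prod_{A<B}\frac{z_A-z_B}{z_A-qz_B}\prod_{i=1}^{j+l}f(z_i)\frac{\bar dz_i}{z_i},
\]
where the first $j$ variables run over $C$ and the last $l$ run over nested contours. Theorem \ref{thm:mom} says that $N_{0,l}=\EE X^l$. Enlarging the first nested contour to $C$ crosses only the pole at $0$, which gives $N_{j+1,l-1}=q^jN_{j,l-1}-N_{j,l}$. Hence $N_{k,0}=\EE\prod_{r=0}^{k-1}(q^r-X)$.

Now symmetrize the integrand of $N_{k,0}$. We use the identity \cite[III.(1.4)]{Mac95} and the Cauchy determinant:
\[
\sum_{\sigma\in S_k}\prod_{A<B}\frac{z_{\sigma(A)}-qz_{\sigma(B)}}{z_{\sigma(A)}-z_{\sigma(B)}}=\frac{(q)_k}{(1-q)^k},\qquad
\det\Big[\frac1{z_A-qz_B}\Big]=\frac{q^{\binom k2}}{(1-q)^kz_1\cdots z_k}\prod_{A\ne B}\frac{z_A-z_B}{z_A-qz_B}.
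\]
They show that $(-1)^kN_{k,0}/(q)_k=\frac1{k!}\oint_C\cdots\oint_C\det[\tilde K(z_A,z_B)]\prod_i\bar dz_i$. By the $q$-binomial theorem $\sum_kz^k(a)_k/(q)_k=(az)_\infty/(z)_\infty$, and since $0<X\le1$,
\[
\det(I+\zeta\tilde K)=\EE\sum_{k\ge0}(\zeta X)^k\frac{(1/X)_k}{(q)_k}=\EE\,\frac{(\zeta)_\infty}{(\zeta X)_\infty}.
\]

\smallskip\noindent\emph{The second equality.} By the first, we may choose $C$ to enclose $C_1$ but not $1/q$. The transpose of $-\tilde K$ is $S+V$, where
\[
S(z,w)=\frac{f(qz)}{w-qz},\qquad V(z,w)=\frac{f(w)-f(qz)}{w-qz}.
\]
These kernels are smooth on $C\times C$, hence of trace class. If $\varphi$ is analytic on and inside $C$, then $S\varphi(z)=f(qz)\varphi(qz)$. Writing $f_m(z)=f(z)f(qz)\cdots f(q^{m-1}z)=\fg(z)/\fg(q^mz)$, we obtain $S^m(z,w)=f_m(qz)/(w-q^mz)$. So $\operatorname{tr}S^m=1/(1-q^m)$, and therefore $\det(I-\zeta S)=(\zeta)_\infty$. It follows that $\det(I+\zeta\tilde K)=(\zeta)_\infty\det(I+R)$, where $R=-\zeta(I-\zeta S)^{-1}V$ has kernel
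\[
R(z,w)=\sum_{m\ge1}\zeta^mf_{m-1}(qz)\,\frac{f(w)-f(q^mz)}{q^mz-w}.
\]
Inside $C$ this kernel is analytic in both variables, apart from the pole at $w=1$. So all contours in the Fredholm series of $R$ may be shrunk to $C_1$.

Inside $C_1$, the terms containing $f(q^mz)$ are analytic in both variables, and the remaining terms are analytic in $z$. Expand $\det[R(z_A,z_B)]$ by linearity in the columns. A summand which uses the former terms in column $B$ is analytic in $z_B$, and integrates to zero. So these terms may be dropped. Moving the factor $f(z_B)$ from column $B$ to row $B$ then leaves the kernel
\[
\sum_{m\ge1}\zeta^m\,\frac{\fg(z)}{\fg(q^mz)}\,\frac1{q^mz-w}.
\]
This is $K_\zeta(z,w)$, as one sees by moving the $s$ contour to the right across the poles $s=1,2,\dots$. The move is justified because $\fg(z)/\big(\fg(q^sz)(q^sz-w)\big)$ is analytic and bounded for $\operatorname{Re}s\ge\frac12$, while $|\zeta|<1$ and $|\arg(-\zeta)|<\pi$.
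\end{proof}

\section{Other choices of parameters}\label{sec:gen}

\subsection{The remaining stochastic regimes}
Three further ranges in which $L_\al$ is stochastic are listed in \cite[Proposition 2.3]{CP16}, including the finite spin cases $\nu=q^{-I}$. For configurations with finitely many particles, our proof of the $\GG$ and $\Gh$ dualities needs only that $q,\al\ne0$, that the weights which occur are probabilities, and that $L_\al(0,1;0,1)<1$. It therefore applies in those ranges without analytic continuation.

\subsection{Inhomogeneities}
Proposition \ref{prop:mom} already allows $\al$ and $J$ to depend on time, as in \cite[Section 5.7]{CP16}. In the proof of Lemma \ref{lem:dual}, only $q$ and $\rho$ are shared between neighboring sites. So the lemma also holds with site-dependent parameters $(\al_i,\nu_i)$, provided that $\nu_i/\al_i$ is constant.

\end{document}
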